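\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Slip}{\operatorname{Slip}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{Short proofs of two criteria for limits of ideals of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma\'ndziuk gave two criteria for a homogeneous ideal to be a limit of ideals of points: a necessary one in projective space and a sufficient one in the projective plane. We give short proofs of both, over any algebraically closed field. For the sufficient condition we construct a family converging to the given ideal from a single tangent vector to the Hilbert scheme of the affine plane. The necessary condition follows from interpolation, which also extends its range by one degree.
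\end{abstract}

\section{Introduction}\label{s:introduction}

A complex form has border rank at most $r$ if it is a limit of sums of $r$ powers of linear forms. By the border apolarity lemma of Buczy\'nska and Buczy\'nski \cite{BB21}, this happens exactly when the form is annihilated by a limit of ideals of $r$ points in general position. One therefore wants to recognize such limits. The two main theorems of \cite{Man22} are criteria of this kind, and our aim is to simplify their proofs.

We use the notation of \cite{Man22}. Let $\Bbbk$ be an algebraically closed field of any characteristic, let $n,r\geq 1$, and give $S=\Bbbk[\alpha_0,\ldots,\alpha_n]$ the standard grading. We write $H_M$ for the Hilbert function of a graded module $M$, and $\overline{I}$ for the saturation of an ideal $I$ with respect to $\mathfrak{m}=(\alpha_0,\ldots,\alpha_n)$. The multigraded Hilbert scheme $\Hilb_S^h$ of \cite{HS04} represents the following functor: its points with values in a $\Bbbk$-algebra $D$ are the homogeneous ideals of $S\otimes D$ whose quotient is, in each degree $a$, locally free of rank $h(a)$ over $D$.

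If $h$ is the Hilbert function of a length $r$ subscheme of $\PP^n$, then $\Slip_{h,n}\subseteq\Hilb_S^h$ denotes the closure of the set of saturated ideals of $r$ distinct points with Hilbert function $h$. Points in general position have Hilbert function $h_{r,n}(a)=\min\{\dim_\Bbbk S_a,r\}$, and for $h=h_{r,n}$ the closure is denoted by $\Slip_{r,n}$.

Section~\ref{s:necessary} deals with the necessary condition. It is \cite[Thm.~1.1]{Man22}, where it is stated for $d\geq ke+k$.

\begin{theorem}\label{t:necessary}
Let $h$ be the Hilbert function of a zero-dimensional subscheme of $\PP^n$ of length $r$, and put $e=\min\{a\mid h(a)=r\}$. Every closed point $[I]\in\Slip_{h,n}$ satisfies
\[
H_{S/I^k}(d)\geq r\cdot\dim_\Bbbk S_{k-1}\qquad\text{for all } k\geq 1 \text{ and } d\geq ke+k-1.
\]
\end{theorem}

The original proof computes the Hilbert polynomial of a power of a radical ideal, applies Chandler's regularity bound \cite{Cha97}, and concludes by semicontinuity. We keep the last step and replace the first two by the classical device of taking powers of forms that separate the points. See \cite{Man26} for multigraded versions of the case $k=2$ and their applications to tensors.

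Section~\ref{s:sufficient} deals with the sufficient condition \cite[Thm.~1.3]{Man22}, which is the harder of the two.

\begin{theorem}\label{t:sufficient}
Let $n=2$ and let $[I]$ be a closed point of $\Hilb_S^{h_{r,2}}$. If $H_{S/\overline{I}}$ differs from $h_{r,2}$ in at most one degree, then $[I]\in\Slip_{r,2}$.
\end{theorem}

The only earlier proof that we know is the one in \cite[Secs.~4.1--4.2]{Man22}. It deduces from a theorem of Gotzmann \cite{Got88} that the locus of ideals with a given $H_{S/\overline I}$ is irreducible. It then chooses a monomial ideal in this locus and places it in $\Slip_{r,2}$ by a Gr\"obner degeneration. Finally, it shows that this ideal is a smooth point of $\Hilb_S^{h_{r,2}}$, using staircase diagrams, free resolutions and a series of $\Ext$ computations.

We need none of these steps. A dimension count embeds $\overline I/I$, shifted by one degree, in the Artinian reduction of $S/\overline I$. The embedding lifts to a tangent vector to the Hilbert scheme of the affine plane, and along any arc with this tangent vector the homogeneous ideals converge to $I$. The one substantial input is Fogarty's theorem that this Hilbert scheme is smooth and irreducible. Both of its parts are also used in \cite{Man22}.

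The closest later work is that of Jelisiejew and Ma\'ndziuk \cite{JM}. They compare deformations of a saturated ideal with those of its Artinian reduction. In their introduction they also propose to deform $I$ towards a saturated ideal by repeatedly integrating suitable tangent vectors to the multigraded Hilbert scheme, when this is possible. Our argument is in the same spirit, but we integrate on the usual Hilbert scheme, where it is always possible, and one step is enough. Other borrowed ideas are credited where they occur.

\section{The necessary condition for projective space}\label{s:necessary}

\subsection{An interpolation lemma}

We first prove the inequality for ideals of distinct points.

\begin{lemma}\label{l:interpolation}
Let $I\subseteq S$ be the saturated ideal of distinct points $P_1,\ldots,P_r\in\PP^n$, and suppose that $H_{S/I}(e)=r$. Then $H_{S/I^k}(d)\geq r\cdot\dim_\Bbbk S_{k-1}$ for all $k\geq1$ and $d\geq ke+k-1$.
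\end{lemma}

\begin{proof}
Let $\mathfrak{p}_i$ be the ideal of $P_i$. The natural map
\[
\pi\colon S_d\to\bigoplus_{i=1}^r (S/\mathfrak{p}_i^k)_d
\]
vanishes on $(I^k)_d$. Using coordinates in which $\mathfrak{p}_i=(\alpha_1,\ldots,\alpha_n)$, we see that $\mathfrak{p}_i^k$ is $\mathfrak{p}_i$-primary and that $\dim_\Bbbk(S/\mathfrak{p}_i^k)_a=\dim_\Bbbk S_{k-1}$ for $a\geq k-1$. So it suffices to show that $\pi$ is surjective.

Since $H_{S/I}(e)=r$, there are forms $f_i\in S_e$ with $f_i\notin\mathfrak{p}_i$ and $f_i\in\mathfrak{p}_j$ for $j\neq i$. Multiplication by $f_i^k$ is an injective map $(S/\mathfrak{p}_i^k)_{d-ke}\to(S/\mathfrak{p}_i^k)_d$. As $d-ke\geq k-1$, the two spaces have the same dimension, so the map is bijective. Moreover $f_i^k\in\mathfrak{p}_j^k$ for $j\neq i$. Hence $\pi(f_i^kS_{d-ke})$ is the $i$-th summand.
\end{proof}

\subsection{Proof of Theorem \ref{t:necessary}}

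\begin{proof}[Proof of Theorem \ref{t:necessary}]
The graded pieces $\cI_a$ of the universal ideal on $\Hilb_S^h$ are subbundles of $S_a\otimes\cO$. Multiplication defines a map of vector bundles
\[
\bigoplus_{a_1+\ldots+a_k=d}\cI_{a_1}\otimes\ldots\otimes\cI_{a_k}\to S_d\otimes\cO,
\]
whose fiber at $[I]$ has image $(I^k)_d$. The locus where its rank is at most $\dim_\Bbbk S_d-r\cdot\dim_\Bbbk S_{k-1}$ is closed. By Lemma~\ref{l:interpolation} this locus contains the saturated ideals of distinct points, so it contains $\Slip_{h,n}$.
\end{proof}

\section{The sufficient condition for the projective plane}\label{s:sufficient}

From now on $S=\Bbbk[\alpha_0,\alpha_1,\alpha_2]$, $T=\Bbbk[\alpha_1,\alpha_2]$ and $h=h_{r,2}$. Let $\cH$ be the Hilbert scheme of $r$ points of the affine plane $\Spec T=\{\alpha_0\neq0\}\subseteq\PP^2$. We use two classical facts.
\begin{itemize}
\item[(A)] The scheme $\cH$ is smooth and irreducible of dimension $2r$ \cite{Fog68}.
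\item[(B)] The tangent space to $\cH$ at a closed point $[\mathfrak{a}]$ is $\Hom_T(\mathfrak{a},T/\mathfrak{a})$. A homomorphism $\psi$ corresponds to the ideal
\[
\{u+tv\mid u\in\mathfrak{a},\ v\in T,\ \psi(u)=v+\mathfrak{a}\}\subseteq T[t]/(t^2),
\]
see \cite[Prop.~2.3]{Har10} and its proof.
\end{itemize}
In particular, $\dim_\Bbbk\Hom_T(\mathfrak{a},T/\mathfrak{a})=2r$ for every ideal $\mathfrak{a}\subseteq T$ of colength $r$.

Fix a closed point $[I]\in\Hilb_S^h$. It defines a subscheme $Z\subseteq\PP^2$ of length $r$. Choose coordinates so that $Z$ misses the line $\alpha_0=0$, and put
\[
J=\overline{I},\qquad R=S/J,\qquad B=R/\alpha_0R.
\]
The associated primes of $R$ are the ideals of the points of $Z$, so $\alpha_0$ is a nonzerodivisor on $R$. Therefore
\begin{equation}\label{eq:B}
\dim_\Bbbk B_a=H_R(a)-H_R(a-1)\qquad\text{and}\qquad\dim_\Bbbk B=r.
\end{equation}

We denote the substitution $\alpha_0=1$ by $g\mapsto g^\flat$. Then $\mathfrak{a}=J^\flat\subseteq T$ is the affine ideal of $Z$. As usual, $T$, $\mathfrak{a}$ and $T/\mathfrak{a}$ are identified with the degree zero parts of $S[\alpha_0^{-1}]$, $J[\alpha_0^{-1}]$ and $R[\alpha_0^{-1}]$, so that $g^\flat=g/\alpha_0^a$ for $g$ of degree $a$. Since $\alpha_0$ is a nonzerodivisor on $R$,
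\begin{equation}\label{eq:injective}
\text{the map } R_a\to T/\mathfrak{a},\ g\mapsto g^\flat, \text{ is injective for every } a.
\end{equation}

\subsection{Lifting tangent vectors}

The following lemma is a form of the known good behaviour of normal modules of Cohen--Macaulay ideals of codimension two, usually derived from the Hilbert--Burch theorem (compare \cite{Ell75}). We deduce it from (A). The comparison of graded and affine homomorphisms in its proof is similar to \cite[Lem.~4.1]{Man22}.

\begin{lemma}\label{l:lifting}
The natural map of graded modules $\Hom_S(J,R)\to\Hom_S(J,B)$ is surjective.
\end{lemma}

\begin{proof}
Let $N=\Hom_S(J,R)$, a finitely generated graded $S$-module. Applying $\Hom_S(J,-)$ to
\[
0\to R(-1)\xrightarrow{\alpha_0}R\to B\to0
\]
shows that $\alpha_0$ is a nonzerodivisor on $N$ and that $N/\alpha_0N$ embeds in $\Hom_S(J,B)$. We check that both of these spaces have dimension $2r$.

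We have $J\cap\alpha_0S=\alpha_0J$, so $\mathfrak{b}=J/\alpha_0J$ is an ideal of $S/\alpha_0S\cong T$ with quotient $B$. It has colength $r$ by \eqref{eq:B}. Hence $\Hom_S(J,B)=\Hom_T(\mathfrak{b},T/\mathfrak{b})$ has dimension $2r$.

It follows that $N/\alpha_0N$ has finite dimension, so $\alpha_0\colon N_{a-1}\to N_a$ is bijective for all large $a$. Thus, for large $a$,
\[
\dim_\Bbbk N/\alpha_0N=\sum_{b\leq a}(\dim_\Bbbk N_b-\dim_\Bbbk N_{b-1})=\dim_\Bbbk N_a=\dim_\Bbbk N[\alpha_0^{-1}]_0.
\]
As $J$ is finitely presented, $\Hom_S(J,-)$ commutes with localization. A degree zero map of graded modules over $S[\alpha_0^{-1}]\cong T[\alpha_0^{\pm1}]$ is the same as a $T$-linear map of their degree zero parts. Therefore $N[\alpha_0^{-1}]_0=\Hom_T(\mathfrak{a},T/\mathfrak{a})$, which also has dimension $2r$.
\end{proof}

\subsection{Proof of Theorem \ref{t:sufficient}}

We begin with the well-known case of saturated ideals (compare \cite[Rmk.~4.7]{Man22} and \cite{BB26}). We need it over extensions of $\Bbbk$.

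\begin{lemma}\label{l:saturated}
Let $K\supseteq\Bbbk$ be a field and let $Y\subseteq\mathbb{A}^2_K\subseteq\PP^2_K$ be a length $r$ subscheme with Hilbert function $h$. Then the $K$-point of $\Hilb_S^h$ given by the homogeneous ideal of $Y$ lies in $\Slip_{r,2}$.
\end{lemma}

\begin{proof}
Let $\mathcal{E}$ be the universal rank $r$ quotient algebra of $T\otimes\cO_\cH$, and consider the maps $S_a\otimes\cO_\cH\to\mathcal{E}$ given by $g\mapsto g^\flat$. Let $U\subseteq\cH$ be the locus where each of them has the maximal possible rank, namely $h(a)$. Surjectivity in one degree implies surjectivity in all higher degrees, so $U$ is defined by finitely many open conditions. Over $U$ the kernels of these maps define a morphism $U\to\Hilb_S^h$, which sends a subscheme to its homogeneous ideal. By (A) the reduced subschemes are dense in $U$, so the image lies in $\Slip_{r,2}$. Finally, $Y$ is a $K$-point of $U$.
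\end{proof}

The next proposition constructs the family. Its middle step is the standard first-order computation of the kernel of a varying linear map, familiar from determinantal loci \cite[Ch.~II]{ACGH}.

\begin{proposition}\label{p:kernel}
If $I$ is the kernel of an $S$-linear map $\lambda\colon J\to B$ that is homogeneous of degree one, then $[I]\in\Slip_{r,2}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:lifting}, $\lambda$ lifts to a map $\varphi\colon J\to R$ of degree one. Then $\varphi/\alpha_0$ induces a homomorphism $\psi\colon\mathfrak{a}\to T/\mathfrak{a}$ with $\psi(g^\flat)=\varphi(g)^\flat$ for $g\in J$. Let $D=\Bbbk[[t]]$. Since $\cH$ is smooth, the tangent vector $\psi$ extends to a morphism $\Spec D\to\cH$. In other words, there is an ideal $\mathfrak{A}\subseteq T\otimes D$ whose quotient is free of rank $r$ over $D$ and whose reduction modulo $t^2$ is the ideal in (B).

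Define a homogeneous ideal $\cI\subseteq S\otimes D$ by
\[
\cI_a=\{G\in S_a\otimes D\mid G^\flat\in\mathfrak{A}\},
\]
and let $I'\subseteq S$ be its image under $t\mapsto0$. The $D$-module $M_a=(S_a\otimes D)/\cI_a$ embeds in $(T\otimes D)/\mathfrak{A}\cong D^r$. So it is free, and
\begin{equation}\label{eq:rank}
H_{S/I'}(a)=\rank M_a\leq\min\{\dim_\Bbbk S_a,r\}=H_{S/I}(a).
\end{equation}

We claim that $I'\subseteq I$. Let $G=g+tg_1+t^2g_2+\ldots\in\cI_a$, where $g,g_i\in S_a$. By (B),
\[
g^\flat\in\mathfrak{a}\qquad\text{and}\qquad\psi(g^\flat)=g_1^\flat+\mathfrak{a}.
\]
By \eqref{eq:injective}, the first condition gives $g\in J$. The second says that the elements $\varphi(g)$ and $\alpha_0g_1+J$ of $R_{a+1}$ have the same image in $T/\mathfrak{a}$, so they are equal, again by \eqref{eq:injective}. Reducing modulo $\alpha_0$ we get $\lambda(g)=0$, that is, $g\in I$.

The claim and \eqref{eq:rank} force $I'=I$ and $\rank M_a=h(a)$ for all $a$. Thus $\cI$ defines a morphism $\Spec D\to\Hilb_S^h$ sending the closed point to $[I]$. Over $K=\Bbbk((t))$, the ideal $\cI\otimes_DK$ is the homogeneous ideal of the subscheme of $\mathbb{A}^2_K$ defined by $\mathfrak{A}\otimes_DK$. By Lemma~\ref{l:saturated}, the generic point of $\Spec D$ maps to the closed set $\Slip_{r,2}$. Hence so does the closed point.
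\end{proof}

It remains to find $\lambda$.

\begin{proof}[Proof of Theorem \ref{t:sufficient}]
If $I=J$, apply Proposition~\ref{p:kernel} with $\lambda=0$. Otherwise $J/I$ is nonzero in exactly one degree $e$. Then $J_e\neq0$, so $I_{e+1}=J_{e+1}\neq0$. This means that $h(e+1)<\dim_\Bbbk S_{e+1}$, and therefore $H_R(a)=h(a)=r$ for all $a\geq e+1$. From \eqref{eq:B} we obtain $B_{e+2}=0$ and
\[
\dim_\Bbbk B_{e+1}=r-H_R(e)\geq h(e)-H_R(e)=\dim_\Bbbk J/I.
\]
Choose any $\Bbbk$-linear injection $J/I\to B_{e+1}$. It is $S$-linear, because $\mathfrak{m}$ annihilates both $J/I$ and $B_{e+1}$. The composition $\lambda\colon J\to J/I\to B$ has degree one and kernel $I$, so Proposition~\ref{p:kernel} applies.
\end{proof}

\subsection{The scope of the argument}

The plane enters the proof only through (A). Some restriction of this kind is needed, since the analogue of Theorem~\ref{t:sufficient} fails for six points in $\PP^3$ \cite[Sec.~4.3]{Man22}. In the plane, Proposition~\ref{p:kernel} covers more ideals than the theorem does.

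\begin{example}
Let $r=4$ and $J=(\alpha_2,\alpha_1^4)$, so that $B=\Bbbk[\alpha_1]/(\alpha_1^4)$. Since $J$ is a complete intersection, the assignments $\alpha_2\mapsto\alpha_1^2$ and $\alpha_1^4\mapsto0$ define a map $\lambda\colon J\to B$ of degree one. Its kernel
\[
I=(\alpha_0\alpha_2,\ \alpha_2^2,\ \alpha_1^2\alpha_2,\ \alpha_1^4)
\]
has saturation $J$, and $H_{S/I}=(1,3,4,4,\ldots)=h_{4,2}$. Hence $[I]\in\Slip_{4,2}$, although $H_{S/J}=(1,2,3,4,4,\ldots)$ differs from $h_{4,2}$ in two degrees.
\end{example}

\end{document}
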